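# Effective temperatures of small units in equilibrium: exact bounds and a Boltzmann law for interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small unit of an equilibrium system may follow Boltzmann statistics at a temperature below that of the bath. Roy and Heuer observed this for rings in 2D-silica and for Ising chains, and derived it for a Gaussian model. Here we prove it for interacting lattice systems. In every Ising ferromagnet, at every temperature, each local pattern is at least as cold as the bath, and we determine all cases of equality. In strongly mixing systems of dimension $d\ge2$, the energy distribution of a block of side $L$ takes Boltzmann form at an inverse temperature $\beta+a/L$, with an error of order $L^{-2}$ in relative entropy. At the bath temperature the error is of order $L^{d-2}$ whenever $a\neq0$. Energy correlations fix $a$ exactly, but a counterexample shows that they do not determine the temperature of local patterns.

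**Introduction**— A subsystem that is strongly coupled to its surroundings need not obey the Boltzmann law at the bath temperature [1]. The deviations have been described by distributions of temperatures [2,3]. Rigorous work has addressed the length scale on which temperature can be defined or measured [4,5], and $1/L$ corrections to subvolume fluctuations are familiar from simulations of fluids [6].

Roy and Heuer [7] found a simpler deviation in 2D-silica. The probabilities of rings, plotted against their mean energies, follow a Boltzmann law with inverse temperature $\mu\beta$. Ring-energy histograms at two temperatures collapse when reweighted with $\lambda\beta$. The measured values, $\mu\approx5$ and $\lambda\approx8$, exceed the standard value 3, and an Ising chain with third-neighbor couplings shows a similar excess.

They proposed positive energy correlations as the cause. For $M$ out of $N$ Gaussian energies with correlation coefficient $\nu$, they derived $\lambda=1+(N-M)/(M-1+1/\nu)$. They left open the quantitative role of spatial correlations, the relation between $\mu$ and $\lambda$, and the emergence of temperature distributions. Their later maximum-entropy treatment takes the effective temperature from a fit [8].

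Our goal is a theory of both factors without a Gaussian assumption. We first bound $\mu$ and $\lambda$ for all patterns in Ising ferromagnets. We then prove the effective Boltzmann law for blocks, including its leading error. Finally, we show that the two factors have different origins. The longer proofs are in the Supporting Information (SI).

**Energetic aspects**— We write the total energy as $H=\sum_i\epsilon_i$. As in Ref. [7], a pair energy is shared equally between its two partners, so an Ising spin has

$$\epsilon_i=-\tfrac12\sum_jJ_{ij}s_is_j .$$

A *unit* is a set $A$ of sites, with energy $U=\sum_{i\in A}\epsilon_i$. The remaining sites form its *environment*. The standard value of $\mu$ and $\lambda$ is then 1. A silica ring receives one third of such a sum, which accounts for the standard value 3.

**Boltzmann analysis**— Let $P_x$ be the probability of the spin pattern $x$ on $A$. Let $E_x$ be the mean of $U$ given $x$, and let $+$ denote the aligned pattern. We define

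$$\ln\frac{P_+}{P_x}=\mu_x\,\beta\,(E_x-E_+),\qquad \partial_\beta\ln\frac{P_+}{P_x}=\lambda_x\,(E_x-E_+). \tag{1}$$

Thus $\mu_x\beta$ is a slope in the Boltzmann plot. The factor $\lambda_x$ reweights the pattern probabilities to a neighboring temperature. It is the counterpart for patterns of the factor used in Ref. [7] within one ring size.

Let $J_\pm$ be the total coupling of the up and down spins of $x$ to the environment. Let $J_{\rm cut}$ be the total coupling between these two groups of spins.

**Theorem 1.** *Consider a zero-field Ising model with $J_{ij}\ge0$ on any finite connected graph. For every $\beta>0$, every unit and every non-uniform pattern $x$, one has $E_x>E_+$ and*

$$1\le\mu_x\le\lambda_x. \tag{2}$$

*Equality $\mu_x=1$ holds if and only if no connected component of the environment is coupled to both an up spin and a down spin of $x$. If $J_{\rm cut}>0$, then also $\mu_x\le1+\min(J_+,J_-)/J_{\rm cut}$.*

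The proof is in SI.I and SI.II. The theorem accounts for the Ising observations of Ref. [7]:

- In an open nearest-neighbor chain, each arm of the environment touches one spin of the unit. Hence $\mu_x=1$ exactly.
- With couplings $1,\frac23,\frac13$ to the first three neighbors, each arm touches three spins. Hence $\mu_x>1$ for all triplets and quadruplets, at every temperature.
- For this second chain, the triplet plot becomes exactly linear as $T\to0$, with $\mu=4/3$ (SI.III). The limiting slope $4\beta/3$ equals $0.89$ at $T=1.5$, close to the reported $0.90$.

For a hexagon in the honeycomb ferromagnet, Theorem 1 gives $3<\mu_x\le\lambda_x$ in the ring normalization. This is the ordering found in silica. For finite-range couplings, the last bound gives $\mu_x=1+O(1/L)$ whenever $x$ breaks a finite fraction of the bonds in a block of side $L$.

**Density of states analysis**— Let $p_\beta(E)$ be the distribution of $U$. Reweighting from a reference value $\beta_0$ produces

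$$q_b(E)\propto p_{\beta_0}(E)\,e^{-(b-\beta_0)E}. \tag{3}$$

For $\beta_0=0$, this is the density of states $g(E)$ times a Boltzmann factor. We define $\beta^{\rm eff}$ as the value of $b$ that minimizes the relative entropy

$$D(p_\beta\|q_b)=\sum_Ep_\beta(E)\ln\frac{p_\beta(E)}{q_b(E)} .$$

The reweighting factor is $\lambda=(\beta^{\rm eff}-\beta_0)/(\beta-\beta_0)$. We write $\langle\cdot\rangle_{b,\gamma}$ for the ensemble with weight $e^{-bU-\gamma(H-U)}$, and $\bar E=\langle U\rangle_{\beta,\beta}$.

**Proposition 2.** *Consider finitely many states with arbitrary temperature-independent degeneracies, and let $U$ be non-constant. Define $b(\gamma)$ by $\langle U\rangle_{b(\gamma),\gamma}=\bar E$. Then*

$$\beta^{\rm eff}=\beta+\int_{\beta_0}^{\beta}d\gamma\,\left.\frac{{\rm Cov}(U,H-U)}{{\rm Var}(U)}\right|_{b(\gamma),\gamma}. \tag{4}$$

*Proof.* As $b$ increases, $\langle U\rangle_{b,\gamma}$ decreases strictly from $\max U$ to $\min U$. So $b(\gamma)$ is unique and smooth, with $b(\beta)=\beta$. The distribution of $U$ in the ensemble $(b,\beta_0)$ is $q_b$. Hence $\partial_bD=\bar E-\langle U\rangle_{b,\beta_0}$, and $\beta^{\rm eff}=b(\beta_0)$. Implicit differentiation gives $b'(\gamma)=-{\rm Cov}(U,H-U)/{\rm Var}(U)$. ∎

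Equation (4) identifies the best fit. To determine how good that fit is, we consider spins with finitely many values on $\mathbb Z^d$, $d\ge2$. The $\epsilon_i$ are translates of an arbitrary function of the spins within distance $r$. We assume that some change of a single spin alters $H$.

The unit is a cube of side $L$ in the infinite system. We fix a compact interval $I$ that contains $\beta_0$ and has $\beta$ in its interior. Throughout, $c$ and $K$ denote positive constants independent of $L$. We use two conditions.

**(M) Strong mixing.** Take any weight $\exp(-\sum_i\beta_i\epsilon_i)$ with all $\beta_i\in I$, any finite volume and any boundary condition. Changing the boundary spin at $y$ changes the joint distribution of the spins in a set $B$ by at most $K|B|e^{-c\,{\rm dist}(y,B)}$ in total variation.

**(G) Energy grid.** In some unit of energy, the values of $U$ differ by integers. There are at least $cL$ sites where a change of the spin, for suitable neighbors, alters $U$ by exactly 1.

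Condition (M) holds for every such model at high temperature. For finite-range Ising ferromagnets it holds throughout the phase $T>T_c$, in every dimension (SI.IV). The nearest-neighbor model with $J=1$ satisfies (G), since flipping an outer neighbor of the block changes $U$ by 1.

The result involves a bulk correlation sum $C$ and a surface correlation sum $\chi$:

$$C(\theta)=\sum_j{\rm Cov}_{\theta,\theta}(\epsilon_0,\epsilon_j),\qquad \chi(\theta,\gamma)=\lim_{L\to\infty}\frac{{\rm Cov}_{\theta,\gamma}(U,H-U)}{L^{d-1}} .$$

With $\beta$ and $\beta_0$ held fixed, we set

$$\alpha(\theta)=\frac1{C(\theta)}\int_{\beta_0}^\beta\chi(\theta,\gamma)\,d\gamma,\qquad a=\alpha(\beta),\qquad w=\alpha'(\beta). \tag{5}$$

**Theorem 3.** *Under* (M),

$$\beta^{\rm eff}=\beta+\frac aL+O(L^{-2}), \tag{6}$$

*and the cumulative distributions of $p_\beta$ and $q_{\beta^{\rm eff}}$ differ uniformly by $O(1/L)$.*

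*Assume also* (G), *and put $z=(E-\bar E)/\sqrt{{\rm Var}_{\beta,\beta}(U)}$. For all $E$ on the grid with $|E-\bar E|\le cL^d$,*

$$\ln\frac{p_\beta(E)}{q_{\beta^{\rm eff}}(E)}=\frac{w}{2L}(z^2-1)+O\!\left(\frac{1+|z|^3}{L^2}\right). \tag{7}$$

*Moreover,*

$$D(p_\beta\|q_{\beta^{\rm eff}})=\frac{w^2}{4L^2}+O(L^{-3}),\qquad D(p_\beta\|q_\beta)=\frac{C(\beta)a^2}{2}L^{d-2}+O(L^{d-3}). \tag{8}$$

The proof is in SI.IV and SI.V. The Boltzmann law with an effective temperature is therefore asymptotically exact. The standard law is not, even though $\beta^{\rm eff}\to\beta$. For $a\ne0$, its error tends to a positive constant in two dimensions and diverges in three.

Equation (7) also tests whether the remaining deviation is a distribution of temperatures. Take $\beta_0=0$. Any mixture $p_\beta=g(E)\int f(db)\,e^{-bE}$ with $f\ge0$ makes $\ln(p_\beta/g)$ convex, and its curvature is the variance of $b$ at given $E$ (see Ref. [9] for such criteria). By Eq. (7), the apparent variance is $w/(CL^{d+1})$ to leading order.

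This quantity can have either sign. For the nearest-neighbor Ising model with $J=1$, SI.VI gives

$$w_{\rm honeycomb}=\tfrac5{12}\beta^2+O(\beta^4),\qquad w_{\rm square}=-\tfrac38\beta^2+O(\beta^4).$$

Large square-lattice blocks at high temperature thus admit no distribution of temperatures at all. This follows by evaluating Eq. (7) at grid points near $z=-1,0,1$.

**Impact of additional correlations**— Equation (4) makes the proposal of Ref. [7] exact for $\lambda$. Its proof applies unchanged to their Gaussian model. There the integrand is the constant $(N-M)\nu/[1+(M-1)\nu]$, which reproduces their formula.

In a ferromagnet, all covariances of bond energies are non-negative by Griffiths' inequality [10]. Each bond leaving the unit also contributes a quarter of its own variance to ${\rm Cov}(U,H-U)$. For $0\le\beta_0<\beta$, it follows that $b(\gamma)\ge\beta$ along the whole path, that $\lambda>1$, and that $a>0$.

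For silica, a state can be taken to be a defect-free inherent structure with a marked ring of size $n$. We assume Boltzmann weights for these structures, as in Ref. [7]. For neighboring temperatures, Eq. (4) then becomes

$$\lambda_n=1+\frac{\sum_{j\neq0}{\rm Cov}(\varepsilon_0,\varepsilon_j\mid n)}{{\rm Var}(\varepsilon_0\mid n)}, \tag{9}$$

where $\varepsilon_0$ is the energy of the marked ring and the $\varepsilon_j$ are those of the other rings. This expresses the dependence on ring size through spatial correlations at a single temperature.

For $\mu$, positive correlations are not sufficient.

**Proposition 4.** *There is a family of ferromagnets in which the energies of the unit and its environment are perfectly positively correlated and $\lambda=2$, while $\mu_x$ takes every value in $(0,2)$.*

*Proof.* Let the unit consist of two Ising spins $s_1,s_2$. Let the environment be a spin $s_0\in\{0,1,-1\}$ with a priori weights $1-\rho,\rho/2,\rho/2$, and take $H=-Js_0(s_1+s_2)$. Then $U=H-U$, so $\lambda=2$.

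Put $y=2\beta J$ and $f(y)=\ln(1-\rho+\rho\cosh y)$. For $x=(+,-)$, we have $\ln(P_+/P_x)=f(y)$ and $\beta(E_x-E_+)=yf'(y)/2$. Hence

$$\mu_x=\frac{2f(y)}{yf'(y)}=1-\frac{1-3\rho}{12}\,y^2+O(y^4). \tag{10}$$

For $\rho=1$, $\mu_x\to2$ as $y\to\infty$. For $\rho\to0$, $\mu_x\to(2/y)\tanh(y/2)$, which is arbitrarily small for large $y$. Continuity gives all intermediate values. ∎

SI.I shows what does control $\mu_x-1$: the nonlinear response of the environment. If the environment responds linearly to the unit, equal sharing of the coupling energy reproduces the coupling free energy exactly, as is familiar from solvation theory [11]. Then $\mu_x=1$. Ising environments saturate, which makes the patterns colder. The environment above responds superlinearly at small $y$ when $\rho<1/3$, which makes them hotter.

**Discussion**— The two effective temperatures of Ref. [7] measure different things. The reweighting factor is an exact sum over energy correlations. The slope of the Boltzmann plot reflects, in the spin models studied here, the saturation of the environment. For Ising patterns, the two are ordered by Eq. (2).

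A mixing condition is needed for the block law to hold uniformly in temperature. For neighboring temperatures and translation invariance, Eq. (4) gives $\lambda=|A|\,C/{\rm Var}(U)$. For any fixed unit, this diverges with the specific heat at the critical point of the square-lattice Ising model.

Theorems 1 and 3 concern lattice systems, and Theorem 3 is asymptotic in $L$. For the off-lattice silica force field, we have established only Eqs. (4) and (9). We have not derived the values $\mu\approx5$ and $\lambda\approx8$. Equation (9) can be tested on existing trajectories without a fit parameter.

## Supporting Information

We use the Griffiths and FKG inequalities in their standard forms [10,12].

### SI.I. Lower bound and equality in Theorem 1

Let $h^\pm_j\ge0$ be $\beta$ times the total coupling of the environment spin $j$ to the up or down spins of $x$. Let $\psi(h)$ be the logarithm of the partition function of the isolated environment in the field $h$. It is an even function. Define

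$$k(t,t')=\psi(th^++t'h^-)-\psi(th^+-t'h^-).$$

The aligned pattern exerts the field $h^++h^-$, and $x$ exerts $h^+-h^-$. Half of the coupling energy is assigned to the unit, so

$$\begin{aligned}F:=\ln(P_+/P_x)&=2\beta J_{\rm cut}+k(1,1),\\ \beta(E_x-E_+)&=2\beta J_{\rm cut}+\tfrac12(\partial_t+\partial_{t'})k(1,1).\end{aligned} \tag{S1}$$

For quadratic $\psi$, the function $k$ is bilinear and the two lines coincide.

We need the following comparison: if $|h'_j|\le h_j$ for all $j$, then

$${\rm Cov}_h(s_i,s_j)\le{\rm Cov}_{h'}(s_i,s_j). \tag{S2}$$

It follows from the four-replica method of Ellis and Monroe [13], which we recall. Take independent copies $s^1,s^2$ in the field $h$ and $s^3,s^4$ in the field $h'$. At each site, make the orthogonal substitution

$$\begin{aligned}2\xi^1&=s^1+s^2+s^3+s^4,& 2\xi^2&=s^1+s^2-s^3-s^4,\\ 2\xi^3&=s^1-s^2+s^3-s^4,& 2\xi^4&=-s^1+s^2+s^3-s^4.\end{aligned}$$

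The joint exponent becomes

$$\beta\sum_{i<j}J_{ij}\,\xi_i\cdot\xi_j+\sum_j\big[(h_j+h_j')\xi^1_j+(h_j-h'_j)\xi^2_j\big],$$

with non-negative coefficients.

Eight of the sixteen single-site states have one component $\pm2$ and the others zero. The other eight form the group of sign vectors with $\xi^1\xi^2\xi^3\xi^4=1$. Every monomial has a non-negative sum over each set. Expanding the exponential shows that all monomials have non-negative expectation. The right side of (S2) minus the left side equals $\langle\xi^3_i\xi^4_j+\xi^4_i\xi^3_j\rangle$, which proves (S2).

For $t\ge0$, it follows that

$$\partial_t^2k(t,1)=\sum_{i,j}h_i^+h_j^+\big[{\rm Cov}_{th^++h^-}(s_i,s_j)-{\rm Cov}_{th^+-h^-}(s_i,s_j)\big]\le0. \tag{S3}$$

Evenness of $\psi$ gives $k(0,1)=0$, so concavity yields $\partial_tk(1,1)\le k(1,1)$. Evenness also makes the roles of $h^+$ and $h^-$ symmetric, so $\partial_{t'}k(1,1)\le k(1,1)$. By (S1), $F\ge\beta(E_x-E_+)$.

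If no component of the environment carries both $h^+$ and $h^-$, then $k\equiv0$. Connectedness forces $J_{\rm cut}>0$ in this case, and $\mu_x=1$.

Otherwise, choose $j$ with $h_j^+>0$ in a component that carries both fields. Put $m_\pm=\langle s_j\rangle_{th^+\pm h^-}$ for $t>0$. A magnetization increases strictly with every field in its component. Hence $m_+>m_-$ and $m_+>\langle s_j\rangle_{-th^++h^-}=-m_-$. The diagonal term of (S3) at $j$ is proportional to $m_-^2-m_+^2<0$. The same monotonicity gives $\partial_tk(1,1)>0$ and $\partial_{t'}k(1,1)>0$. Thus $E_x>E_+$ and $\mu_x>1$.

Finally, $|\partial\psi/\partial h_j|\le1$ and evenness give $k(1,1)\le2\beta\min(J_+,J_-)$. Together with $E_x-E_+\ge2J_{\rm cut}$, this proves the last bound of the theorem.

### SI.II. Upper bound in Theorem 1

We must show that $F\le\beta\,\partial_\beta F$. For planar interfaces, the analogous statement follows from known bounds on the surface tension [14]. For independent bonds, inequalities of this form are classical in reliability theory [15].

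Write

$$e^{\beta J_{ij}(s_is_j-1)}=e^{-2\beta J_{ij}}+(1-e^{-2\beta J_{ij}})\,\delta_{s_is_j},$$

and call a bond closed or open according to whether the first or second term is chosen. With $A$ aligned, summing over the other spins gives the random-cluster distribution $\phi$ with $A$ wired [12]. For the pattern $x$, the same weights appear, restricted to the event $\mathcal E$ that no open path joins an up spin of $x$ to a down spin. Hence $F=-\ln\phi(\mathcal E)$.

Let $\tilde\phi=\phi(\cdot\mid\mathcal E)$, and number the bonds. Let $\pi_l$ and $\tilde\pi_l$ be the probabilities, under $\phi$ and $\tilde\phi$, that bond $l$ is closed given the earlier bonds. Conditioning $\phi$ on some bonds gives another random-cluster distribution, and $\mathcal E$ is decreasing. By FKG,

$$\kappa_l:=\frac{\tilde\pi_l-\pi_l}{1-\pi_l}\in[0,1].$$

The binary relative entropy of $\tilde\pi_l$ with respect to $\pi_l$ is convex in $\tilde\pi_l$. It equals $0$ at $\tilde\pi_l=\pi_l$ and $\ln(1/\pi_l)$ at $\tilde\pi_l=1$. The chain rule for relative entropy therefore gives

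$$F=D(\tilde\phi\|\phi)\le\sum_l\tilde\phi\big[\kappa_l\ln(1/\pi_l)\big].$$

Factorizing the probability $\phi(\omega)$ of a bond configuration in the same order gives

$$\partial_\beta F=-\tilde\phi\big[\partial_\beta\ln\phi(\omega)\big]=\sum_l\tilde\phi\big[\kappa_l\,\partial_\beta\ln(1/\pi_l)\big].$$

It remains to compare the terms. We have

$$\ln(1/\pi_l)=\ln\big(1-c_l+c_le^{2\beta J_l}\big).$$

Here $c_l$ is the probability that the two end spins of $l$ agree in a modified ferromagnet: $A$ is aligned, the earlier open bonds are contracted, and $l$ and the earlier closed bonds are deleted.

At fixed $c_l$, this expression is convex in $\beta$ and vanishes at $\beta=0$. It also increases with $c_l$, and $\partial_\beta c_l\ge0$ by Griffiths' inequality. Hence $\beta\,\partial_\beta\ln(1/\pi_l)\ge\ln(1/\pi_l)$, which completes the proof. ∎

### SI.III. The third-neighbor chain at low temperature

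Place the triplet far from the ends of an open chain. In units of $2/3$, the excitation energy is $3n_1+2n_2+n_3$, where $n_k$ counts broken bonds of length $k$.

Every triplet can be realized with energy at most 12. A minimizer thus has $n_1\le4$, and each arm contains three equal consecutive spins. It is uniform beyond them, since otherwise its energy could be lowered. There are two cases:

- If the two ends have opposite signs, then $n_k\ge k$. The energy is 10 for a single wall and at least 16 otherwise.
- If they have equal signs, then $n_k\ge2$. The energy is at least 12, with equality only for one reversed spin.

The unique minimizer for $(+,+,-)$ is therefore a wall. The triplet is assigned $(1,\frac32,\frac32)$ of its broken bonds, which amounts to $7.5$ out of $10$. The unique minimizer for $(+,-,+)$ is the reversed central spin. The triplet is assigned $(2,1,1)$ bonds, which amounts to $9$ out of $12$. Both ratios give $\mu_x\to4/3$.

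### SI.IV. Consequences of mixing

At high temperature, (M) follows from Dobrushin's condition [10].

For a ferromagnet, take $I=[0,\beta']$ with $\beta'<\beta_c$. The couplings $(\beta_i+\beta_j)J_{ij}/2$ lie between $0$ and $\beta'J_{ij}$. Theorem 1.1 of Ding, Song and Sun [16] states that, for arbitrary ferromagnetic couplings, any field $g$ and any field $h\ge0$,

$$\langle s_i\rangle_{g+h}-\langle s_i\rangle_{g-h}\le\langle s_i\rangle_h-\langle s_i\rangle_{-h}.$$

Let $h$ be infinite at $y$ and zero elsewhere, and let $g$ represent the other boundary spins. By Griffiths' inequality, the right side is at most $2\langle s_is_y\rangle_{\beta'}$, which decays exponentially [17]. A monotone coupling and a sum over $i\in B$ give (M), as in Ref. [16] for uniform couplings.

All estimates below are uniform for $b,\gamma\in I$. Distances are measured in the maximum norm.

**Lemma A.** *There are smooth functions $u$ and $\sigma$ such that*

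$$\langle U\rangle_{b,\gamma}=L^du(b)+L^{d-1}\sigma(b,\gamma)+O(L^{d-2}).$$

*The expansion may be differentiated any fixed number of times. In particular, $C=-u'$, $\chi=-\partial_\gamma\sigma$ and $\sigma(b,b)=0$.*

*Proof.* By (M), the Gibbs state is unique and correlations of local functions decay exponentially. Changing the $\beta_j$ beyond distance $\ell$ changes a local expectation by $O(e^{-c\ell})$.

A set of $k$ sites with diameter $\ell$ splits into two groups at distance at least $\ell/k$. Joint cumulants of the $\epsilon_j$ therefore decay exponentially in the diameter.

Up to sign, any derivative $T_i=\partial_b^k\partial_\gamma^l\langle\epsilon_i\rangle$ is a sum of such cumulants. It thus changes by $O(e^{-c\ell})$ if $A$ is modified beyond distance $\ell$ from $i$.

Let $T^\infty$ be its value when $A$ is the whole lattice. Let $T_i^f$ be its value when $A$ is the half-space bounded by the face $f$ of the cube. For $i\in A$,

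$$T_i=T^\infty+\sum_f(T_i^f-T^\infty)+O(e^{-c\ell_i}),$$

where $\ell_i$ is the distance to the second-nearest face. Summing over $i$ gives the volume term, the surface term and an error $O(L^{d-2})$. ∎

**Lemma B.** *For some $\delta>0$, the function $\ln\langle e^{\zeta U}\rangle_{b,\gamma}$ is analytic and bounded by $KL^d$ in the complex disc $|\zeta|\le\delta/2$.*

This is the analyticity property of Dobrushin and Shlosman [18]. We include the argument because our weights are not translation invariant.

*Proof.* For a finite volume $V$, let $U_V$ contain the terms of $U$ whose support meets $V$. Put $Y_V(\tau)=\langle e^{\zeta U_V}\rangle_V^\tau$ for the boundary condition $\tau$. We prove by induction on $|V|$ that, for $|\zeta|\le\delta$ and a suitable $\eta\le1$,

$$Y_V(\tau)\ne0,\qquad |Y_V(\tau)/Y_V(\tau')-1|\le\eta$$

whenever $\tau$ and $\tau'$ differ at one site $y$. The empty volume is trivial. Only sites $y$ within $2r$ of $V$ matter.

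Let $B$ be the part of $V$ within distance $R>2r$ of $y$, and let $V'=V\setminus B$. Conditioning on the spins in $B$ gives

$$Y_V(\tau)=\big\langle e^{\zeta(U_V-U_{V'})}\,Y_{V'}(\tau,s_B)\big\rangle_V^\tau .$$

The factor $Y_{V'}$ does not depend on $\tau_y$. It depends on $s_B$ only in a shell at distance more than $R-2r$ from $y$. This shell has at most $S=O(R^{d-1})$ sites.

By induction, $Y_{V'}=Y_0(1+\varphi)$, where $Y_0\ne0$ is a constant and $\varphi$ is a function of the shell spins. If $\eta S\le1$, then $|\varphi|\le2\eta S$. Hence

$$Y_V(\tau)/Y_0=1+\langle\varphi\rangle_V^\tau+O(\delta R^d).$$

By (M),

$$|\langle\varphi\rangle_V^\tau-\langle\varphi\rangle_V^{\tau'}|\le4K\eta S^2e^{-c(R-2r)}.$$

Choose $R$ so that this is at most $\eta/4$. Next choose $\eta$ with $2\eta S\le1/4$. Finally choose $\delta$ so that the $O(\delta R^d)$ term is at most $\eta/8$. Then $|Y_V/Y_0|\ge1/2$, and its two values differ by at most $\eta/2$. This closes the induction.

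By Hurwitz's theorem, the infinite-volume limit has no zeros in $|\zeta|<\delta$. The real part of its logarithm is at most $KL^d$. The Borel–Carathéodory inequality gives the stated bound. ∎

**Lemma C.** *One has ${\rm Var}(U)\ge cL^d$, and hence $C\ge c$. Under* (G), *one also has $|\langle e^{itU}\rangle|\le e^{-cLt^2}$ for $|t|\le\pi$.*

*Proof.* We use the conditioning method of Ref. [19]. Choose sites more than $6r$ apart at which a spin change can alter $U$. Surround each by a box of radius $2r$, and condition on all spins outside the boxes.

Then $U$ is a sum of independent box contributions. Each takes two values with a fixed nonzero difference, both with probability at least $c$. Using $cL^d$ bulk sites gives the variance bound. Using $cL$ sites from (G), the difference is 1, and each box contributes a factor of modulus at most $e^{-ct^2}$. ∎

### SI.V. Proof of Theorem 3

*Temperature and variance.* Write $E=L^du(\theta)$ with $\theta$ near $\beta$, so that $\bar E$ corresponds to $\theta=\beta$. Let $b_\gamma(E)$ solve $\langle U\rangle_{b,\gamma}=E$. Let $v_\gamma(E)$ be the variance of $U$ in that ensemble, so that $b_\gamma'=-1/v_\gamma$. Lemmas A and C give

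$$b_\gamma(E)=\theta+\frac{\sigma(\theta,\gamma)}{C(\theta)L}+O(L^{-2}),$$

$$v_\gamma(E)=L^dC(\theta)\left[1-\frac1L\,\partial_\theta\frac{\sigma(\theta,\gamma)}{C(\theta)}+O(L^{-2})\right].$$

We have $\sigma(\theta,\beta_0)-\sigma(\theta,\beta)=C(\theta)\alpha(\theta)$ and $\sigma(\beta,\beta)=0$. Since $\beta^{\rm eff}=b_{\beta_0}(\bar E)$, the first formula proves Eq. (6). The second gives

$$\frac{v_\beta(E)}{v_{\beta_0}(E)}=1+\frac{\alpha'(\theta)}L+O(L^{-2}). \tag{S4}$$

*Cumulative distributions.* Consider an ensemble with mean $E$ and variance $v$. By Lemma B, its third cumulant $\kappa_3$ is $O(L^d)$. For $|t|\le t_0$, with $t_0$ small and fixed, Lemmas B and C give

$$\langle e^{it(U-E)}\rangle=e^{-vt^2/2}\Big(1-\frac{i\kappa_3t^3}6\Big)+O\big((L^dt^4+L^{2d}t^6)\,e^{-vt^2/4}\big). \tag{S5}$$

By Esseen's smoothing inequality, the cumulative distribution is within $O(L^{-d/2})$ of the corresponding Gaussian. The distributions $p_\beta$ and $q_{\beta^{\rm eff}}$ have equal means, and their variance ratio is $1+O(1/L)$ by (S4). Their cumulative distributions therefore differ by $O(1/L)$.

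*Pointwise law.* Assume (G), and let $E$ lie on the grid. Invert the Fourier transform over $|t|\le\pi$. The cubic term in (S5) integrates to zero, and the range $|t|>t_0$ contributes $O(e^{-cL})$ by Lemma C. In the ensemble $(b_\gamma(E),\gamma)$, the value $E$ thus has probability

$$[2\pi v_\gamma(E)]^{-1/2}\,[1+O(L^{-d})].$$

Reweighting exactly from $b_\gamma(E)$ to $b=b_\gamma(\bar E)$ gives

$$\ln{\rm Prob}_{b,\gamma}(U=E)=\int_{\bar E}^E[b_\gamma(E')-b]\,dE'-\tfrac12\ln[2\pi v_\gamma(E)]+O(L^{-d}).$$

The choices $\gamma=\beta$ and $\gamma=\beta_0$ give $p_\beta$ and $q_{\beta^{\rm eff}}$. Subtracting,

$$\ln\frac{p_\beta}{q_{\beta^{\rm eff}}}=\int_{\bar E}^E\!dE'\!\int_{\bar E}^{E'}\!dE''\left(\frac1{v_{\beta_0}}-\frac1{v_\beta}\right)-\frac12\ln\frac{v_\beta(E)}{v_{\beta_0}(E)}+O(L^{-d}).$$

For $d\ge2$, we have $\theta-\beta=O(|z|/L)$. By (S4), the integrand equals

$$\frac{1}{v_\beta(\bar E)}\left[\frac wL+O\!\left(\frac{1+|z|}{L^2}\right)\right].$$

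The last logarithm is $w/L$ with the same error as in the bracket. This proves Eq. (7).

*Relative entropies.* Put $\Lambda=\ln(p_\beta/q_{\beta^{\rm eff}})$. The two distributions have the same support, so

$$D(p_\beta\|q_{\beta^{\rm eff}})=\sum_Ep_\beta\,(\Lambda-1+e^{-\Lambda}).$$

By Lemma B and Chernoff's bound, both give probability $O(e^{-c\sqrt L})$ to $|z|>L^{1/4}$. Every configuration of the spins entering $U$ has probability at least $e^{-KL^d}$, so $|\Lambda|\le KL^d$. This tail is therefore negligible.

For $|z|\le L^{1/4}$, Eq. (7) gives

$$\Lambda-1+e^{-\Lambda}=\frac{w^2(z^2-1)^2}{8L^2}+O\!\left(\frac{1+z^6}{L^3}\right).$$

By Lemma B, the moments of $z$ are bounded and $\langle(z^2-1)^2\rangle=2+O(L^{-d})$. This proves the first part of Eq. (8).

Finally, $\partial_b^2D(p_\beta\|q_b)={\rm Var}_{b,\beta_0}(U)$. Between $\beta^{\rm eff}$ and $\beta$, this equals $L^dC(\beta)[1+O(1/L)]$. Integrating twice from the minimum at $\beta^{\rm eff}$ and using Eq. (6) proves the second part. ∎

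### SI.VI. High-temperature coefficients

Bonds inside the block, across its boundary and outside it have couplings $K_l=\theta$, $(\theta+\gamma)/2$ and $\gamma$, respectively. Up to a constant, the convergent high-temperature expansion [10] reads

$$\ln Z=\sum_l\Big(\frac{K_l^2}2-\frac{K_l^4}{12}\Big)+\sum_{\rm squares}\ \prod_{l\in\,\rm square}K_l+O(K^6),$$

and ${\rm Cov}(U,H-U)=\partial_\theta\partial_\gamma\ln Z$.

On the square lattice, the boundary crosses $4L$ bonds and $4L+O(1)$ squares. Each such square has weight $\theta\gamma(\theta+\gamma)^2/4$. Up to fourth-order terms,

$$\chi=1-\tfrac14(\theta+\gamma)^2+3\theta^2+8\theta\gamma+3\gamma^2,\qquad C=2+10\theta^2.$$

With $\beta_0=0$, Eq. (5) gives $a=\beta/2+O(\beta^3)$ and $w=-\frac38\beta^2+O(\beta^4)$.

On the honeycomb lattice, a site is a two-spin cell and the block is a rhombus. The boundary again crosses $4L$ bonds, but there are no squares. Up to fourth-order terms,

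$$\chi=1-\tfrac14(\theta+\gamma)^2,\qquad C=3-3\theta^2.$$

Hence $a=\beta/3+O(\beta^3)$ and $w=\frac5{12}\beta^2+O(\beta^4)$.
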